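\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\negl}{O(T^{-\infty})}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}[1]{\par\smallskip\noindent\textit{Proof of #1:}}

\begin{document}
\title{Sharp slowdown for branching Brownian motion\\ with a general variance profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum at time $T$ of branching Brownian motion with variance
$\sigma^2(t/T)$. For every measurable $\sigma$ bounded away from $0$ and
$\infty$, we find the exact coefficient of the $T^{1/3}$ correction. This proves
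a conjecture of Fang and Zeitouni. If $\sigma$ is continuous at $0$, the maximum
converges in law around its median. For a generic $C^2$ profile, monotone or
not, we compute the centering up to $o(1)$; the decreasing case settles a
question of Maillard and Zeitouni. An example shows that no such expansion holds
for all smooth profiles.
\end{abstract}

\section{Introduction and statement of results}

In branching Brownian motion (BBM) on $\reals$, a single particle leaves the
origin at time $0$. Every particle moves as a Brownian motion and is replaced,
at rate $1$, by two particles that continue independently. Let $M_t^0$ be the
position of the rightmost particle at time $t$. Its tail solves the Fisher--KPP
equation \cite{M75}. Centered at the median, this tail converges to the
traveling wave of minimal speed \cite{KPP}, and Bramson \cite{Br78} proved that
\begin{equation}\label{bramson}
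\Med(M^0_t)=\sqrt2\,t-\frac{3}{2\sqrt2}\log t+O(1).
\end{equation}

The time inhomogeneous model goes back to \cite{DS}. A \textit{profile} is a
measurable function $\sigma$ from $[0,1]$ to a compact subset of $(0,\infty)$.
Given a horizon $T$, the particles move at time $t$ with variance
$\sigma^2(t/T)$, and $M_T$ is their maximum at time $T$. Let
$A(s)=\int_0^s\sigma^2$, and let $\bar A$ be the least concave majorant of $A$.
Define $\bar\sigma$, nonincreasing and continuous at $0$ and $1$, by
$\bar\sigma^2=\bar A'$. We call $\KK=\{A=\bar A\}$ the \textit{contact set}, and
the components of $[0,1]\setminus\KK$ the \textit{gaps}. With $-\alpha$ the
largest zero of the Airy function $\Ai$, and $\bar\sigma'$ the a.e.\ derivative,
set
$$v_\sigma=\sqrt2\int_0^1\bar\sigma\,ds,\qquad
w_\sigma=\frac{\alpha}{\sqrt2}\int_0^1\bar\sigma^{1/3}|\bar\sigma'|^{2/3}ds,$$
and define $\RR_\sigma(T)$ by
$$\Med(M_T)=v_\sigma T-w_\sigma T^{1/3}-\RR_\sigma(T).$$

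The speed $v_\sigma$ appears in \cite{BK}. For smooth $\sigma$ with
$\sigma'<0$, Fang and Zeitouni \cite{FZ} showed that $v_\sigma T-\Med(M_T)$ is
of order $T^{1/3}$. They conjectured that it is $O(T^{1/3})$ for every smooth
profile. Still for $\sigma'<0$, Nolen, Roquejoffre and Ryzhik \cite{NRR15}
obtained $\RR_\sigma(T)=O(\log T)$. Maillard and Zeitouni \cite{MZ} obtained
$\RR_\sigma(T)=2^{-1/2}\sigma(1)\log T+O(1)$ and convergence in law around the
median, and left open whether the $O(1)$ term converges.

Without monotonicity, Mallein \cite{Ma} found the $T^{1/3}$ term for a large
class of branching random walks, which partially answers the conjecture. In our
terms, he assumes that $\sigma$ is $C^1$ and that $\bar\sigma'$ and $\one_\KK$
are Riemann integrable. Bovier and Hartung \cite{BH} found the limit law when
$\KK=\{0,1\}$, under conditions at the two endpoints. See \cite{ABGH,Xie} for
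recent work on variances that are not of the form $\sigma^2(t/T)$.

Our first result needs neither regularity nor monotonicity, and contains the
conjecture of \cite{FZ}.

\begin{theorem}\label{thm1}
For every profile, $-C\log T\le\RR_\sigma(T)\le o(T^{1/3})$ as $T\to\infty$. If
$\sigma\in C^\infty[0,1]$, then $\RR_\sigma(T)=O(T^\epsilon)$ for every
$\epsilon>0$. If $\sigma$ is real analytic on $[0,1]$, then
$\RR_\sigma(T)=O(\log T)$.
\end{theorem}

To describe the fluctuations, recall (see e.g.\ \cite{Br83}) that for
$\beta\in(0,1]$ the equation
$\beta^2\phi''+(1+\beta^2)\phi'+\phi-\phi^2=0$ has a solution $\phi_\beta$
decreasing from $1$ to $0$, unique up to translation. We fix the translation,
and define the constant $k_*$, by requiring that as $z\to\infty$,
$$e^z\phi_\beta(z)\to1\quad(\beta<1),\qquad e^z\phi_1(z)=z+k_*+o(1).$$
Write $\beta_0=\sigma(0)/\bar\sigma(0)$ and $\beta_1=\sigma(1)/\bar\sigma(1)$.
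When $\sigma$ is continuous at the endpoint in question, $\beta_0\le1$ and
$\beta_1\ge1$.

\begin{theorem}\label{thm2}
For every profile that is continuous at $0$ and every $x\in\reals$,
$$\lim_{T\to\infty}P(M_T>\Med(M_T)+x)=
\phi_{\beta_0}\big(\phi_{\beta_0}^{-1}(1/2)+\sqrt2\,x/\bar\sigma(0)\big).$$
\end{theorem}

Our main result locates the maximum up to $o(1)$. Call a $C^2$ profile
\textit{nondegenerate} if every $s\in\KK$ with $\sigma(s)=\bar\sigma(s)$ is a
non-isolated point of $\KK$ and satisfies $\sigma'(s)<0$. Such a profile has
finitely many gaps $G$, and on each of them $\bar\sigma$ has a constant value
$\bar\sigma_G$. Two kinds of constants of the homogeneous model enter. With
$Z_t=\sqrt2M_t^0-2t$, they are
$$\gamma_1=\lim_{t\to\infty}E[Z_te^{Z_t}],\qquad
\gamma_\beta=\lim_{t\to\infty}e^{-(1+\beta^2)t}E\,e^{\sqrt2\beta M^0_t}
\quad(\beta>1).$$
The proof shows that these limits exist in $(0,\infty)$. Put
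$\kappa=|\sigma'|/\sigma$. Let $\partial\KK$ consist of $0$, $1$ and the
endpoints of the gaps. For $s\in\partial\KK\cap(0,1)$ set
$q_T(s)=(T/\kappa(s))^{1/6}/\Ai'(-\alpha)$, and set
$$q_T(0)=\begin{cases}\sqrt{\kappa(0)/T},&\beta_0=1,\\ 1,&\beta_0<1,\end{cases}
\qquad
q_T(1)=\begin{cases}\gamma_1\sqrt{\kappa(1)/T},&\beta_1=1,\\
\gamma_{\beta_1},&\beta_1>1.\end{cases}$$

\begin{theorem}\label{thm3}
Let $\sigma$ be nondegenerate, and let
\begin{align*}
m_T={}&v_\sigma T-w_\sigma T^{1/3}
+\frac1{\sqrt2}\int_\KK|\sigma'|\Big(k_*-\frac12+\frac12\log\frac T\kappa\Big)ds\\
&+\frac1{\sqrt2}\sum_{s\in\partial\KK}\bar\sigma(s)\log q_T(s)
-\frac1{2\sqrt2}\sum_G\bar\sigma_G\log(4\pi|G|T).
\end{align*}
Then $P(M_T>m_T+x)\to\phi_{\beta_0}(\sqrt2\,x/\bar\sigma(0))$ for every
$x\in\reals$.
\end{theorem}

In the setting of \cite{FZ,MZ}, where $\sigma'<0$ on $[0,1]$, an integration by
parts gives $m_T=v_\sigma T-w_\sigma T^{1/3}-2^{-1/2}\sigma(1)\log T+c_\sigma$,
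where
$$\sqrt2\,c_\sigma=\sigma(1)\log(\gamma_1\kappa(1))
+\Big(k_*-\frac12\Big)(\sigma(0)-\sigma(1))
-\frac12\int_0^1\frac{\sigma\kappa'}{\kappa}\,ds.$$
This answers the question of \cite{MZ}. Our last result says that nondegeneracy
is generic, and that it cannot simply be dropped.

\begin{theorem}\label{thm4}
(a) For every $C^2$ profile $\sigma$, the profile
$(\sigma^2(s)+\delta s)^{1/2}$ is nondegenerate for almost every $\delta>0$.

(b) There is a $C^\infty$ profile for which $\RR_\sigma(T)/\log T\to\infty$.
\end{theorem}

We work with the Fisher--KPP equation rather than with moments of particle
counts, and we borrow several ideas. The reduction to an Airy operator with an
absorbing wall is that of \cite{NRR15,MZ,Ma}. Comparison of steepness goes back
to \cite{KPP}, and comparison with a wave on a short interval is adapted from
\cite{NRR17}. The logarithmic functional in Lemma \ref{lem-lower} is in the
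spirit of Nash \cite{Na}. Brownian motion above a parabola was analyzed by
Groeneboom \cite{Gr}. The constant term comes from a feedback: the amplitude of
the Airy mode determines the position of the wall, which changes the growth rate
of that amplitude at order $1/T$. Lemma \ref{lem-contact} turns this into an
ordinary differential equation.

\section{Proofs}

We begin by fixing a frame of reference. Throughout, $T$ is large, and $c,C$ are
positive constants that do not depend on $T$. Reverse time and put
$$\rho(t)=\sigma(1-t/T)/\sqrt2,\qquad\bar\rho(t)=\bar\sigma(1-t/T)/\sqrt2,\qquad
\theta=1/\bar\rho.$$
The words contact and gap will also refer to this time variable. Let $u(t,x)$ be
the probability that a particle at the origin at time $T-t$ has a descendant to
the right of $x$ at time $T$. Then $u(T,x)=P(M_T>x)$ and, as in \cite{M75},
\begin{equation}\label{kpp}
u_t=\rho^2u_{xx}+u-u^2,\qquad u(0,x)=\one_{x<0}.
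\end{equation}
For $t>0$, $u$ is smooth in $x$ and locally Lipschitz in $t$. If $\varphi_t$ is
the centered Gaussian density of variance $2\int_0^t\rho^2$, the Feynman--Kac
formula gives
\begin{equation}\label{gauss}
\int_x^\infty\varphi_t\le u(t,x)\le e^t\int_x^\infty\varphi_t,\qquad
0<-u_x\le e^t\varphi_t.
\end{equation}
These bounds justify the integrations by parts below. We write
$u^0(t,x)=P(\sqrt2M_t^0>x)$ for the solution with $\rho\equiv1$.

Let $\mu=-\dot\theta\ge0$ (the a.e.\ derivative) and
$\lambda=\alpha(\bar\rho\mu)^{2/3}$, and define
$$X(t)=\int_0^t(2\rho^2\theta-\bar\rho\lambda),\qquad
\Gamma(t)=\int_0^t(\rho^2\theta^2-1),$$
$$U(t,y)=u(t,X(t)+y),\qquad W(t,y)=e^{\theta(t)y+\Gamma(t)}U(t,y).$$
A direct computation gives
\begin{equation}\label{W}
W_t=\rho^2W_{yy}-\bar\rho\lambda W_y+(\lambda-\mu y-U)W .
\end{equation}
If $d\theta$ has a singular part, then \eqref{W} describes the absolutely
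continuous part of the evolution, and the rest comes only from the factor
$e^{\theta y}$. Adding a constant $n$ to $X$ replaces $W$ by the
\textit{shift} $W^{(n)}(t,y)=e^{-\theta(t)n}W(t,y+n)$, and leaves \eqref{W}
unchanged.

\begin{lemma}\label{lem-hull}
We have $\Gamma\ge0$, with equality at contact times. The measure $d\theta$ is
carried by the contact times, and $\rho=\bar\rho$ at almost all of them. Further,
$X(T)=v_\sigma T-w_\sigma T^{1/3}$. Finally, $v_\sigma$ is the speed in the
conjecture of \cite{FZ}: it is the supremum of $f(1)$ over all $f$ with $f(0)=0$
and ${\mathcal J}_s(f):=\int_0^sf'^2/(2\sigma^2)\le s$ for all $s$.
\end{lemma}
\pf{Lemma \ref{lem-hull}}
The function
$D(t)=\int_0^t(\rho^2-\bar\rho^2)=\frac T2(\bar A-A)(1-t/T)$ is nonnegative.
Its derivative vanishes a.e.\ on $\{D=0\}$, and $\theta$ is constant on each
gap. Summing over gaps gives $\int_0^t\theta^j\dot D=\theta(t)^jD(t)$. With
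$j=2$ we get $\Gamma=\theta^2D$. With $j=1$ we get
$\int_0^1\sigma^2/\bar\sigma=\int_0^1\bar\sigma$, and hence the value of $X(T)$.

For admissible $f$, the arithmetic--geometric mean inequality and the
monotonicity of $\bar\sigma$ give
$\sqrt2f(1)\le\int\bar\sigma\,d{\mathcal J}_s(f)+\int\sigma^2/\bar\sigma
\le2\int\bar\sigma$. Equality holds for $f'=\sqrt2\sigma^2/\bar\sigma$, for
which ${\mathcal J}_s(f)=s-(\bar A-A)(s)/\bar\sigma^2(s)\le s$.
\qed

\begin{lemma}\label{lem-steep}
(a) Let $u_1,u_2$ be $[0,1]$-valued solutions of the equation in \eqref{kpp} on
$[t',t]$, $t'<t$, with $u_1(t',x)=\one_{x<0}$. If $u_1(t,x_1)=u_2(t,x_2)$, then
$u_1(t,x_1+x)\le u_2(t,x_2+x)$ for $x\ge0$, and the reverse inequality holds for
$x\le0$.

(b) For $x\ge0$, $P(M_T>\Med(M_T)+x)\le e^{-cx}$.
\end{lemma}
\pf{Lemma \ref{lem-steep}}
(a) Translate $u_2$ so that $x_2=x_1$. The difference $V=u_1-u_2$ solves a heat
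equation with the bounded potential $1-u_1-u_2$. Thus
$V(t,x)=\int{\sf k}(x,y)V(t',y)dy$, where ${\sf k}>0$ is a constant multiple of
the transition density of a killed Brownian motion. By the Karlin--McGregor
formula \cite{KM}, ${\sf k}(x,y)/{\sf k}(x_1,y)$ is nondecreasing in $y$ when
$x>x_1$. Since $yV(t',y)\le0$, we get
$V(t,x)\le V(t,x_1){\sf k}(x,0)/{\sf k}(x_1,0)=0$. The case $x<x_1$ is
symmetric.

(b) Let $g(u)=cu(1-\sqrt u)$ with $c^2\sup\rho^2\le2/3$, a choice suggested by
the explicit wave of \cite{AZ}. Start the equation from $1/(1+e^{jx})$, $j\ge c$.
Then $Z=-u_x-g(u)$ is bounded, initially nonnegative, and satisfies
$$Z_t-\rho^2Z_{xx}-(1-2u)Z=\frac{g(u)^2}{2c\sqrt u}
-\frac{3c\rho^2u_x^2}{4\sqrt u}.$$
The right side is nonnegative where $Z<0$, so $Z\ge0$ by the maximum principle.
Hence $-(\log u)_x\ge c/4$ where $u\le1/2$. Integrate and let $j\to\infty$.
\qed

\smallskip
Let $\psi(\zeta)=\Ai(\zeta-\alpha)/\Ai'(-\alpha)$, $\zeta\in\reals$. It is
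bounded, $\psi''=(\zeta-\alpha)\psi$, $\psi(0)=0$, $\psi'(0)=1$, and $\psi,\psi'$
decay faster than any exponential at $+\infty$. On $(0,\infty)$ it is the
Dirichlet ground state of $-\partial^2+\zeta$, with eigenvalue $\alpha$, and
$$\int_0^\infty\psi^2=1,\qquad\int_0^\infty\psi'^2=\frac\alpha3,\qquad
\int_0^\infty\zeta\psi^2=\frac{2\alpha}3.$$

\pf{Theorem \ref{thm1}}
The upper bound on the median comes from an energy estimate.

\begin{lemma}\label{lem-upper}
For $t'\le t$, and with $W$ replaced by any shift if desired,
$$\|(W(t)-1)_+\|_2\le\|(W(t')-1)_+\|_2+C\sqrt T,$$
and $\sup_yW(t,y)\le C(1+\|(W(t)-1)_+\|_2)$. In particular, $W\le C\sqrt T$.
\end{lemma}
\pf{Lemma \ref{lem-upper}}
Let $V=(W-1)_+$. At contact times $W\le e^{\theta y}$, so $V$ vanishes on
$y\le0$. The singular part of $d\theta$ is negative and is carried by such times,
so it can only decrease $V$. By \eqref{W}, for a.e.\ $t$,
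$$\frac12\frac d{dt}\|V\|_2^2\le
-\int\big(\rho^2V_y^2+(\mu y-\lambda)V^2\big)dy+\int(\lambda-\mu y)V\,dy.$$
If $\mu(t)=0$, the right side is nonpositive. Almost every other $t$ is a
contact time with $\rho=\bar\rho$. Then $\lambda$ is the principal Dirichlet
eigenvalue of $-\rho^2\partial^2+\mu y$ on $(0,\infty)$, so the first integral is
nonnegative. The second is at most
$(\lambda^3/3\mu)^{1/2}\|V\|_2\le C\sqrt\mu\,\|V\|_2$. Since $\int_0^T\mu\le C$,
we have $\int_0^T\sqrt\mu\le C\sqrt T$, and the first claim follows.

As $U$ decreases in $y$, $W(t,\cdot)\ge e^{-\theta}W(t,y)$ on $[y-1,y]$. This
gives the second claim, and $W(0)\le1$ gives the third.
\qed

\smallskip
Thus $U(T,y)\le C\sqrt Te^{-\theta y}$, and $\RR_\sigma(T)\ge-C\log T$. We now
bound $\RR_\sigma$ from above. Choose $t_0=C\log T$ so that $U(t,y)\le1/T$ for
all $t$ and all $y\ge t_0$. Set
$$n(t)=t_0+\int_{t_0}^t\bar\rho\lambda\,\one_{\lambda>T^{-1/2}}.$$
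Since $\int_0^T\lambda^{3/2}\le C$, we have $n(T)\le CT^{1/4}$ and
$\int_0^{t_0}\lambda\le Ct_0$.

\begin{lemma}\label{lem-lower}
Let $\ell>0$ be Lipschitz on $[t_0,T]$, with $\ell(t_0)=\ell(T)=1$. Then
$\RR_\sigma(T)\le C(\DD(\ell)+n(T))$, where $C$ does not depend on $\ell$ and
$$\DD(\ell)=\int_{t_0}^T\Big(\frac{\alpha\rho^2}{3\ell^2}-\lambda+\dot\ell^2\Big)dt
+\frac{2\alpha}3\int_{t_0}^T\ell\,|d\theta|.$$
\end{lemma}
\pf{Lemma \ref{lem-lower}}
Let $\Lambda=\log W$ and
$S(t)=\int_0^\infty\psi^2(\zeta)\Lambda(t,n(t)+\ell(t)\zeta)d\zeta$. Put
$b=\dot n-\bar\rho\lambda+\dot\ell\zeta$. By \eqref{W} and an integration by
parts,
\begin{align*}
dS={}&\int_0^\infty\Big[\rho^2\psi^2\Lambda_y^2
+\Big(b\psi-\frac{2\rho^2\psi'}\ell\Big)\psi\Lambda_y
+(\lambda-U)\psi^2\Big]d\zeta\,dt\\
&-\Big(n+\frac{2\alpha}3\ell\Big)|d\theta|.
\end{align*}
Minimizing over the value of $\psi\Lambda_y$ shows that the $\zeta$-integral is
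at least
$$\lambda-\frac1T-\frac{\alpha\rho^2}{3\ell^2}-\frac{\dot\ell}{2\ell}
-\frac1{4\rho^2}\int_0^\infty b^2\psi^2,$$
and $\int b^2\psi^2\le C(T^{-1}+\dot\ell^2)$. The term $\dot\ell/\ell$ integrates
to zero. Also $\DD(\ell)\ge\int\dot\ell^2$, because
$\alpha\rho^2/(3\ell^2)+2\alpha\ell\mu/3\ge\lambda$ a.e. Therefore
$S(T)-S(t_0)\ge-C(\DD(\ell)+n(T))$.

By \eqref{gauss}, $S(t_0)\ge-Ct_0$. By monotonicity,
$S(T)\le Cn(T)+\log U(T,0)$. If $\RR_\sigma(T)\ge0$, then
$\log U(T,0)\le-c\RR_\sigma(T)$ by Lemma \ref{lem-steep}(b). The claim follows.
\qed

\smallskip
It remains to choose $\ell$. View $\rho$ and $\theta$ as fixed functions of
$t/T\in[0,1]$. Let $\nu=|d\theta|$, and let $\nu_a$ be the density of its
absolutely continuous part. Truncate $(\rho^2/\nu_a)^{1/3}$ to
$[\delta,1/\delta]$, and reset it to $\delta$ on a null set carrying the
singular part of $\nu$. The resulting function $\chi$ satisfies
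$$\frac\alpha3\int_0^1\frac{\rho^2}{\chi^2}+\frac{2\alpha}3\int_0^1\chi\,d\nu
\le\alpha\int_0^1(\rho\nu_a)^{2/3}+C\delta=T^{-1/3}\int_0^T\lambda+C\delta.$$
By approximation in $L^1(ds+\nu)$, the same holds for some Lipschitz $\chi$ with
values in $[\delta,1/\delta]$. For
$$\ell(t)=\min\{T^{1/3}\chi(t/T),\sqrt{1+t-t_0},\sqrt{1+T-t}\}$$
we get $\DD(\ell)\le C\delta T^{1/3}+O(\log T)$. Hence
$\RR_\sigma(T)\le o(T^{1/3})$.

Now let $\sigma$ be smooth. At a point of $\KK\cap(0,1)$, the differentiable
function $A$ touches the concave function $\bar A$ from below, so
$\bar\sigma=\sigma$ there. Thus $\bar\sigma$ is Lipschitz, $n(T)=t_0$, and
$\bar\rho\mu=\varepsilon$ a.e., where
$\varepsilon(t)=T^{-1}(\kappa\one_\KK)(1-t/T)$. Let
$\ell_0=\rho\,(\varepsilon+T^{-3/2})^{-1/3}$ on $(t_0,T)$ and
$\ell_0(t_0)=\ell_0(T)=1$. This function is lower semicontinuous. Take
$$\ell(t)^2=\min_{t'}\big(\ell_0(t')^2+|t-t'|\big).$$
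Then $\ell\le\ell_0$, so $\ell\mu\le\varepsilon^{2/3}$. Also $\ell^2$ is
$1$-Lipschitz, so $\dot\ell^2\le|\dot\ell|/\ell$. Where $\ell=\ell_0$, we have
$\rho^2/\ell^2\le\varepsilon^{2/3}+1/T$. On a component of the open set
$\{\ell<\ell_0\}$, $\ell^2$ is the minimum of two affine functions of slopes
$\pm1$, so $\ell^{-2}=2|\dot\ell|/\ell$. It agrees with $\ell_0^2$ at the ends of
the component and lies below it in between. Writing ${\rm TV}$ for total
variation, we conclude that
$$\DD(\ell)\le C+C\,{\rm TV}(\log\ell)\le C+C\,{\rm TV}(\log\ell_0).$$
By Rolle's theorem, every gap with both ends in $(0,1)$ contains a zero of
$\kappa$. Setting $\kappa$ to zero on such gaps therefore does not increase the
variation. At most two other gaps exist, so
$$\DD(\ell)\le C\log T+C\,{\rm TV}\big(\log(\kappa+T^{-1/2})\big).$$
If $\sigma$ is analytic, $\kappa$ is piecewise monotone and this is $O(\log T)$.
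For the smooth case we use \cite[Lemma 1]{CJS}: the $j$-th root of a nonnegative
$C^j$ function on a compact interval is absolutely continuous. So
$\kappa^{2/j}$ has bounded variation for each $j\ge2$. Since
$\log(\kappa+T^{-1/2})$ is a Lipschitz function of $\kappa^{2/j}$ with constant
$jT^{1/j}$, we get $\DD(\ell)=O(T^{1/j})$. This proves Theorem \ref{thm1}.
\qed

\medskip
The next two theorems require the evolution across a gap, which we now describe.
Put $L=\log^3T$ and $H=\bar\rho\Gamma$. We write $\negl$ for a quantity that is
$O(T^{-j})$ for every $j$, uniformly in time and space. The bounds $U\le1$ and
$W\le T^C$ give
\begin{equation}\label{wall}
\begin{aligned}
W(t,y)&=\negl\quad\text{for }y\le-H(t)-L/2,\\
U(t,y)&=\negl\quad\text{for }y\ge-H(t)+L/2.
\end{aligned}
\end{equation}
The same holds after any shift of size $O(\log T)$.

On a gap $(t_1,t_2)$, \eqref{W} reads $W_t=\rho^2W_{yy}-UW$. So $W$ is
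transported by a Brownian motion $Y$ of variance $2\rho^2$, killed at rate $U$.
The motion may be run in either direction of time. In the next two lemmas we
assume that
\begin{equation}\label{quad}
H(t)\ge c\min(t-t_1,t_2-t)^2/T\quad\text{on }(t_1,t_2).
\end{equation}
Put $r=T^{3/4}$ and $p=(4\pi\bar\rho^2(t_2-t_1))^{-1/2}$. We say that the gap
\textit{carries mass} $N$ if $\log N=O(\log T)$ and $W(t_1+r,\cdot)=f+\negl$,
where $f\ge0$ and $\int_\reals f\sim\int_{|y|\le T^{2/5}}f\sim N$.

\begin{lemma}\label{lem-cross}
If the gap carries mass $N$, then $\sup_yW(t_2-r,y)\le(1+o(1))Np$, and
$W(t_2-r,y)\sim Np$ uniformly for $|y|\le T^{2/5}$.
\end{lemma}
\pf{Lemma \ref{lem-cross}}
Since $\int_{t_1}^{t_2}\rho^2=\bar\rho^2(t_2-t_1)$, the transition density of
$Y$ from time $t_1+r$ to time $t_2-r$ is at most $(1+o(1))p$. It is asymptotic
to $p$ between points of $[-T^{2/5},T^{2/5}]$. Write
$d=\min(t-t_1,t_2-t)\ge r$. With probability tending to one, the bridge between
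two such points satisfies $|Y_t|\le T^{2/5}+d^{3/5}$ throughout. On the other
hand, $H\ge cd^{2/3}$ by \eqref{quad}. By \eqref{wall}, the bridge survives with
probability tending to one.
\qed

\begin{lemma}\label{lem-first}
If $t_1=0$ and $H(t)\ge ct$ on $[0,r]$, then the gap carries a mass $N\asymp1$.
If moreover $\sigma$ is continuous at $1$, then
$N\to\bar\rho\gamma_{\beta_1}$.
\end{lemma}
\pf{Lemma \ref{lem-first}}
We have
$$N(t):=\int W(t,y)dy=\int_{-\infty}^0e^{\theta x}
E_x\exp\Big(-\int_0^tU(t',Y_{t'})dt'\Big)dx.$$
Here $W\le1$, so $U\le e^{-\theta y-ct}$ on $[0,r]$. For fixed $x$, the integral
$\int_K^re^{-\theta Y_t-ct}dt$ is tight for $K=0$, and it tends to $0$ in
probability as $K\to\infty$, uniformly in $T$. Thus $N(r)\asymp1$, and
$N(K)-N(r)\to0$ as $K\to\infty$, uniformly in $T$. The mass outside
$[-T^{2/5},T^{2/5}]$ is $o(1)$ even without killing, as $\sqrt r=T^{3/8}$.

If $\sigma$ is continuous at $1$, then $u(K,x)\to u^0(K,x/\rho(0))$ as
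$T\to\infty$. By \eqref{gauss},
$N(K)\to\bar\rho e^{-(1+\beta_1^2)K}Ee^{\sqrt2\beta_1M_K^0}$. This limit is
nonincreasing in $K$ and bounded away from $0$. Let $K\to\infty$.
\qed

\begin{lemma}\label{lem-last}
Let $\sigma$ be continuous at $0$, and fix $\vartheta>0$ with
$\beta=\vartheta\rho(T)<1$. Let $\tilde r=\tilde r(T)\to\infty$, and assume that
$\tilde\Gamma(t):=\int_t^T(1-\vartheta^2\rho^2)\ge c(T-t)$ on $[T-\tilde r,T]$.
Let $\tilde W\ge0$ be a bounded solution on that interval of
$$\tilde W_t=\rho^2\tilde W_{yy}-e^{-\vartheta y-\tilde\Gamma}\tilde W^2.$$
If $\sup_y\tilde W(T-\tilde r,y)\le1+o(1)$ and
$\tilde W(T-\tilde r,\zeta\sqrt{\tilde r})\to1$ locally uniformly in $\zeta$,
then $e^{-\vartheta y}\tilde W(T,y)\to\phi_\beta(\vartheta y)$.
\end{lemma}
\pf{Lemma \ref{lem-last}}
We have $\tilde W\le1+o(1)$. Running $Y$ backward from $Y_{T-K}=y$,
$$\tilde W(T-K,y)\ge E\Big[\tilde W(T-\tilde r,Y_{T-\tilde r})
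\exp\Big(-2\int_{T-\tilde r}^{T-K}e^{-\vartheta Y_t-c(T-t)}dt\Big)\Big].$$
By interior parabolic estimates, $\tilde W(T+s,y)$ converges along subsequences,
locally uniformly in $s\le0$ and $y$. Any limit $W^*$ is a bounded nonnegative
solution of
$$W^*_s=\rho(T)^2W^*_{yy}-e^{-z}(W^*)^2,\qquad z=\vartheta y-(1-\beta^2)s.$$
By the two bounds above, $W^*(-K,\zeta\sqrt K)\to1$ as $K\to\infty$ for every
$\zeta$. The function $e^z\phi_\beta(z)$ has the same properties. The absorption
term is increasing in $W^*$, so $|W^*-e^z\phi_\beta(z)|$ is a bounded
subsolution of the heat equation. Starting it at $s=-K$ and letting
$K\to\infty$ shows that it vanishes.
\qed

\smallskip
Suppose that $\sigma$ is continuous at $0$, that $\beta_0<1$, and that a gap
$(t_1,T)$ satisfies \eqref{quad} and carries mass $N$. By Lemma
\ref{lem-cross}, Lemma \ref{lem-last} applies to the shift of $W$ by
$\bar\rho\log(Np)$. It gives
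\begin{equation}\label{endgap}
U(T,\bar\rho\log(Np)+y)\to\phi_{\beta_0}(\theta y).
\end{equation}

\pf{Theorem \ref{thm2}}
Let $\hat u_T$ be $u(T,\cdot)$ translated so as to equal $1/2$ at the origin.
Let $\Phi_\beta$ be $\phi_\beta(\beta\,\cdot/\rho(T))$, translated likewise. The
map $\beta\mapsto\Phi_\beta(x)$ is continuous on $(0,1]$, since the wave is a
branch of the unstable manifold of the saddle $(\phi,\phi')=(1,0)$.

Take $\beta<\beta_0$ and $\vartheta=\beta/\rho(T)<\theta(T)$. Since
$\int_t^T\rho^2\le(T-t)\bar\rho(T)^2$, we have $\tilde\Gamma(t)\ge c(T-t)$ on
$[0,T]$. Let $\tilde u$ solve the equation in \eqref{kpp} with initial value
$\min(1,e^{-\vartheta x-\tilde\Gamma(0)})$. Lemma \ref{lem-last} applies, with
$\tilde r=T$, to
$e^{\vartheta y+\tilde\Gamma}\tilde u(t,y+2\vartheta\int_0^t\rho^2)$. So
$\tilde u(T,\cdot)$, once centered, tends to $\Phi_\beta$. Lemma
\ref{lem-steep}(a), followed by $\beta\uparrow\beta_0$, gives
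$$\liminf_{T\to\infty}|\hat u_T(x)-1/2|\ge|\Phi_{\beta_0}(x)-1/2|.$$

For the matching upper bound, we apply Lemma \ref{lem-steep}(a) with $u_2=u$ and
with $u_1$ started from a step at a later time. If $\beta_0=1$, start $u_1$ at
time $T-K$. Then $u_1(T,x)\to u^0(K,x/\rho(T))$. Once centered, this tends to
$\Phi_1$ as $K\to\infty$, by \cite{KPP}.

If $\beta_0<1$, consider the locally Lipschitz function $A(s)/s$ on $(0,1]$. It
tends to $\sigma^2(0)$ at $0$, and its supremum is $\bar\sigma^2(0)$. For almost
every $\varsigma\in(\sigma(0),\bar\sigma(0))$, it has a nonzero derivative
wherever it equals $\varsigma^2$. If $s_1$ is the first such point, then
$\varsigma^2s-A(s)\ge c\min(s,s_1-s)$ on $[0,s_1]$. Start $u_1$ at time
$T-s_1T$. This is the problem with horizon $s_1T$ and profile
$\sigma(s_1\,\cdot)$, which has a single gap. Lemma \ref{lem-first} and
\eqref{endgap} apply to it. Hence $u_1(T,\cdot)$, once centered, tends to
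$\Phi_{\sigma(0)/\varsigma}$. Let $\varsigma\uparrow\bar\sigma(0)$.
\qed

\pf{Theorem \ref{thm3}}
Gaps cannot accumulate: at an accumulation point we would have
$\sigma=\bar\sigma$ and, by Rolle's theorem, $\sigma'=0$. So $[0,T]$ splits into
finitely many alternating gaps and contact intervals, of lengths proportional to
$T$. At each end of a gap, $\bar A-A$ has a nonzero first or second derivative,
so \eqref{quad} holds.

Consider first a contact interval $[t_1,t_2]$. There $\Gamma=0$,
$\rho=\bar\rho$ and $\mu=\dot\rho/\rho^2\asymp1/T$. From now on, let
$$\ell=(\rho^2/\mu)^{1/3}\asymp T^{1/3},\qquad
\Psi_t(y)=\ell(t)^{-1/2}\psi(y/\ell(t)).$$
Then $\lambda=\alpha\rho^2/\ell^2$ and
$\rho^2\Psi_t''+(\lambda-\mu y)\Psi_t=0$ on $\reals$. The logarithmic
derivatives of $\rho,\mu,\ell$ are $O(1/T)$. Put $\tau=T^{2/3}\log^2T$ and
$\EE(y)=T^{-1/6}\exp(-|y|T^{-1/3})$, and set
$$J(t)=\int_0^\infty W(t,y)\Psi_t(y)dy,\qquad
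\eta(t)=\frac{LT^{-1/3}}{J(t)}\int_\reals W(t,y)\EE(y)dy.$$
Thus $J$ is the amplitude of the Airy mode. Moving the wall by $L$ changes it by
a relative amount $O(\eta)$.

\begin{lemma}\label{lem-window}
Let $[t',t]\subset[t_1,t_2]$ with $\tau\le t-t'\le2\tau$. Then, also after a
shift of size $O(\log T)$,
$$|W(t,y)-J(t')\Psi_t(y)\one_{y>0}|\le
CJ(t')\big(\eta(t')+L^2T^{-1/3}\big)\EE(y)+\negl.$$
\end{lemma}
\pf{Lemma \ref{lem-window}}
Let $Q_s$ be the Dirichlet semigroup of $\partial^2-\zeta+\alpha$ on
$(0,\infty)$. By Feynman--Kac, $Q_11\le Ce^{-\zeta}$, and the kernel of $Q_1$ is
dominated by a Gaussian one. So $Q_1$ maps $L^\infty$ to $L^2$ and $L^2$ to
$L^\infty$. The spectral gap gives
\begin{equation}\label{Q}
\|Q_sf-\langle f,\psi\rangle\psi\|_\infty\le Ce^{-cs}\|f\|_\infty,\qquad s\ge2.
\end{equation}

For $t''\in[t',t]$ let $d(t'')=\int_{t''}^t\rho\lambda=O(\log^2T)$. The function
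$W(t'',y-d(t''))$ solves a heat equation without drift, with potential
$\lambda-\mu(y-d)-U$. Let $\ell_+$ and $\ell_-$ be the maximum and minimum of
$\ell$ on $[t',t]$, and let
$$P_\pm=\rho^2\big(\alpha\ell_\pm^{-2}-\ell_\pm^{-3}(y\pm L)\big)\pm CL/T.$$
The potential is at most $P_+$ on $y>-L$. By \eqref{wall}, it is at least $P_-$
on $y>L$. The solution is at most $e^{-cL}$ on $y\le-L$, and this boundary value
can be amplified by at most $\exp\int_{t'}^t(\lambda+CL/T)\le e^{C\log^2T}$. Up
to $\negl$, the solution therefore lies between the solutions of the Dirichlet
problems with potentials $P_\pm$ on $y>\mp L$.

After scaling, these are given by $Q_s$ with
$s=\ell_\pm^{-2}\int_{t'}^t\rho^2\asymp\log^2T$. Put
$\Psi^\pm(y)=\ell_\pm^{-1/2}\psi((y\pm L)/\ell_\pm)\one_{y>\mp L}$. By \eqref{Q}
and $W\le T^C$, their values at time $t$ are
$$e^{O(\tau L/T)}\,\Psi^\pm(y)\int W(t',x)\Psi^\pm(x+d(t'))dx+\negl.$$
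Here $\tau L/T\le L^2T^{-1/3}$. The functions $\Psi^\pm$,
$\Psi^\pm(\cdot+d(t'))$, $\Psi_t\one_{y>0}$ and $\Psi_{t'}\one_{y>0}$ are
bounded by $C\EE$, and they differ from each other by at most $CLT^{-1/3}\EE$.
The claim follows.
\qed

\smallskip
The errors in Lemma \ref{lem-window} are too large to be summed over all
windows. The next lemma follows the amplitude by a different route.

\begin{lemma}\label{lem-contact}
Suppose that $\log J(t_*)=O(\log T)$ and $\eta(t_*)\to0$ for some
$t_*\in[t_1,t_1+\tau]$. Let $a=J\sqrt\mu$. Then
\begin{gather}
\rho(t_2)\log J(t_2)=\rho(t_1)\log J(t_*)
+\int_{t_1}^{t_2}\Big(k_*-\frac12\log\mu\Big)\dot\rho\,dt+o(1),\label{c1}\\
W(t_2,y)=J(t_2)\big(\Psi_{t_2}(y)\one_{y>0}+o(1)\EE(y)\big)+\negl,\label{c2}\\
U(t_2,\rho(t_2)\log a(t_2)+y)\to\phi_1(\theta(t_2)y).\label{c3}
\end{gather}
\end{lemma}
\pf{Lemma \ref{lem-contact}}
At a time at which $\eta\to0$, a shift by $n=O(\log T)$ changes $\rho\log J$ by
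$-n+o(1)$ and preserves $\eta\to0$. We will see that $\eta(t_2)\to0$, so the
conclusions are invariant under such shifts. We may thus assume that
$a(t_*)\to1$. Fix a large constant $K$. Let $t^\sharp$ be the first time after
$t_*+\tau$ at which $|\log a|\ge K$, or $t_2$ if there is none.

\textit{Step 1: the leading edge.} If $\eta(t')$ is small and $J(t')\ge1$, then
Lemma \ref{lem-window} gives
$$J(t)=J(t')\big(1+O(\eta(t')+L^2T^{-1/3})\big),\qquad\eta(t)\le CLT^{-1/3}.$$
By induction, $\eta\le CLT^{-1/3}$ on $[t_*+\tau,t^\sharp]$, and $a=1+o(1)$ on
$[t_*+\tau,t_*+4\tau]$. Fix $t\in[t_*+3\tau,t^\sharp]$; all estimates below are
uniform in $t$. Note that $J(t)\asymp\sqrt T$. Put $R=L^4$. Lemma
\ref{lem-window} with $t'=t-3\tau/2$ gives, for all $t''\in[t-R^3,t]$,
\begin{equation}\label{outer}
W(t'',y)=J(t)\big(\Psi_t(y)\one_{y>0}+O(L^2T^{-1/3})\EE(y)\big)+\negl.
\end{equation}
In particular, $W\le CR$ on the box $[t-R^3,t]\times[-R,R]$, and
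$W(t'',R)\sim a(t)\theta(t)R$.

\textit{Step 2: the front.} For bounded $b$, let
$\Omega_b(y)=e^{\theta y}\phi_1(\theta y-b)$, with $\theta=\theta(t)$. It
satisfies $\rho(t)^2\Omega_b''=e^{-\theta y}\Omega_b^2$, and
$\Omega_b(y)=e^b(\theta y-b+k_*)+o(1)$ as $y\to\infty$. On the box,
$V=W-\Omega_b$ solves
$$V_t=\rho^2V_{yy}-\rho\lambda V_y
+\big(\lambda-\mu y-e^{-\theta y}(W+\Omega_b)\big)V+O(T^{-1/2}).$$
Fix $\delta>0$ and take $b=\log a(t)\pm\delta$. Then $\pm V\le0$ at $y=R$,
$|V|\le e^{-cR}$ at $y=-R$, and $|V|\le CR$ initially. Since $\lambda$ and
$\mu R$ are $O(T^{-2/3})$, the function
$$\big(CR\,e^{-c(t''-t+R^3)/R^2}+T^{-1/4}\big)\cos(y/R)$$
is a supersolution for $\pm V$. Therefore, on $[-R,R]$,
\begin{equation}\label{inner}
\Omega_{\log a-\delta}-2T^{-1/4}\le W(t,\cdot)\le
\Omega_{\log a+\delta}+2T^{-1/4}.
\end{equation}

We have $UW=e^{-\theta y}W^2$ and $|\Psi_t(y)|\le C\ell^{-3/2}|y|$, while
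$\ell^{3/2}\Psi_t(y)\to y$. We bound $W$ by $e^{\theta y}$ on $y<0$, by
\eqref{inner} on $[0,R]$, and by $T^C$ on $y>R$. As $\delta$ is arbitrary,
dominated convergence gives
\begin{equation}\label{sink}
\ell^{3/2}\int_\reals UW\Psi_t\,dy=\rho^2\int_\reals y\,\Omega_{\log a}''\,dy+o(1)
=\rho^2a(\log a-k_*)+o(1).
\end{equation}

\textit{Step 3: the amplitude.} Let $I(t)=\int_\reals W\Psi_t\,dy$. Since
$W\le e^{\theta y}$, we have $I=J+O(T^{-1/2})$. By \eqref{W},
$$\dot I=\int_\reals W\,(\partial_t\Psi_t+\rho\lambda\Psi_t')\,dy
-\int_\reals UW\Psi_t\,dy.$$
The half-line $y<0$ contributes $O(T^{-7/6})$ to the first integral. On $y>0$,
the function $\partial_t\Psi_t+\rho\lambda\Psi_t'$ is $O(\EE/T)$. It is
orthogonal there to $\Psi_t$, because $\Psi_t$ has norm one and vanishes at $0$.
By \eqref{outer}, the first integral is $o(I/T)$. Now use \eqref{sink},
$a=J\rho\ell^{-3/2}$ and $\rho^3\ell^{-3}=\dot\rho/\rho$ to obtain
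$$\frac{\dot I}I=-\frac{\dot\rho}\rho\Big(\log I+\frac12\log\mu-k_*\Big)+o(1/T),$$
that is,
\begin{equation}\label{ode}
\frac d{dt}(\rho\log I)=\Big(k_*-\frac12\log\mu\Big)\dot\rho+o(1/T).
\end{equation}
So the derivative of $\rho\log(I\sqrt\mu)$ is
$k_*\dot\rho+\rho\dot\mu/(2\mu)+o(1/T)$. Hence $|\log a|\le C_0+o(1)$ up to time
$t^\sharp$, with $C_0$ independent of $K$. For $K>C_0$, this forces
$t^\sharp=t_2$. Now \eqref{c1}, \eqref{c2} and \eqref{c3} follow from
\eqref{ode}, \eqref{outer} and \eqref{inner}. The interval $[t_1,t_*+3\tau]$
contributes $o(1)$ to \eqref{c1}.
\qed

\smallskip
Two more lemmas provide the starting value of $J$ and connect contact intervals
to gaps.

\begin{lemma}\label{lem-start}
If a contact interval begins at $0$, then for $t_*=L^4$ we have
$J(t_*)\sim\gamma_1\rho(0)\sqrt{\mu(0)}$ and $\eta(t_*)\to0$.
\end{lemma}
\pf{Lemma \ref{lem-start}}
Let $W^0(t,y)=e^yu^0(t,2t+y)$, so that $W^0_t=W^0_{yy}-F$ with
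$F=e^{-y}(W^0)^2$. Put $z=y+\frac32\log t$. By \eqref{bramson}, and Lemma
\ref{lem-steep}(a) with the wave $\phi_1$ as $u_2$, we have
$W^0\le Ct^{-3/2}\min(e^z,1+z_+)$ for large $t$. Also $W^0\ge ct^{-3/2}$ on the
unit interval to the left of the median. Hence $\int F\,dy\asymp t^{-3/2}$ and
$\int|y|F\,dy=O(t^{-3/2}\log t)$. It follows that $\int yW^0dy$ has a finite
limit $\gamma$, to which $y<0$ does not contribute.

Splitting at $y=\delta\sqrt t$ gives
$\sqrt t\int W^0dy\le C\delta^2+\gamma/\delta+o(1)$. In particular
$\int W^0dy\to0$, and so $\int W^0dy=\int_t^\infty\!\int F\asymp t^{-1/2}$. As
$\delta$ is arbitrary, $\gamma>0$. Since $E[Z_te^{Z_t}]=\int(1+y)W^0dy$, we have
$\gamma=\gamma_1$.

Drive the homogeneous and inhomogeneous processes of duration $t_*$ by the same
tree and the same Brownian motions. By integration by parts and a union bound,
the inhomogeneous maximum is within $T^{-1/2}$ of $\sqrt2\rho(0)M^0_{t_*}$,
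except with probability at most $e^{-\sqrt T}$. Also
$X(t_*)=2\rho(0)t_*+O(T^{-1/2})$. Thus, for $|y|\le t_*^2$, $W(t_*,y)$ lies
between the two values
$$(1\pm o(1))W^0(t_*,\theta(0)y\mp CT^{-1/2})+\negl.$$
For $|y|>t_*^2$, it is at most $e^{-c|y|}$ by \eqref{gauss}. Therefore
$J(t_*)\sim\ell^{-3/2}\rho^2\gamma_1=\gamma_1\rho\sqrt\mu$ and
$\eta(t_*)=O(Lt_*^{-1/2})$.
\qed

\begin{lemma}\label{lem-junction}
Let $(t_1,t_2)$ be a gap.

(a) Suppose that $t_1>0$, that $\log J(t_1)=O(\log T)$, and that \eqref{c2}
holds at $t_1$. Then the gap carries mass $J(t_1)\ell(t_1)^{1/2}/\Ai'(-\alpha)$.

(b) If $t_2<T$ and the gap carries mass $N$, then $\eta(t_2)\to0$ and
$J(t_2)\sim Np\,\ell(t_2)^{1/2}/\Ai'(-\alpha)$.
\end{lemma}
\pf{Lemma \ref{lem-junction}}
With $B$ a standard Brownian motion, let
$$h(\zeta)=P(\zeta+\sqrt2B_s>-s^2\text{ for all }s\ge0).$$
The function $e^{s(\zeta-\alpha)+2s^3/3}\Ai(\zeta-\alpha+s^2)$ solves the heat
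equation $\partial_s=\partial_\zeta^2$ and vanishes at $\zeta=-s^2$. So it is the
density at time $s$ of the killed motion started with density
$\Ai(\cdot-\alpha)$. Its mass is $e^{-s^3/3}\int_{-\alpha}^\infty e^{sx}\Ai(x)dx$.
This tends to $1$, because $\int_\reals e^{sx}\Ai(x)dx=e^{s^3/3}$. Hence
\begin{equation}\label{par}
\int_0^\infty\psi h=1/\Ai'(-\alpha).
\end{equation}

Let $t_i\in(0,T)$ be an end of the gap, and evaluate $\ell,\rho$ there. We have
$H=\theta D$, with $D=\dot D=0$ and $\ddot D=2\rho\dot\rho$ at $t_i$ on the side
of the gap. At distance $s\ell^2/\rho^2$ from $t_i$, therefore,
$H=\ell(s^2+o(1))$, locally uniformly in $s$. By \eqref{quad},
$H\ge c\ell s^2$ up to distance $r$. Start $Y$ from $\ell\zeta>0$ at time $t_i$,
and run it into the gap for time $r$. By Brownian scaling, it stays above
$-H\pm L$ with probability tending to $h(\zeta)$, for either sign.

By \eqref{wall}, up to $\negl$, $W$ lies between its heat evolutions killed at
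$-H+L$ and at $-H-L$. In case (a), both evolutions have mass
$J\ell^{1/2}(\int\psi h+o(1))$ at time $t_1+r$. Only $o(J\ell^{1/2})$ of it lies
outside $[-T^{2/5},T^{2/5}]$, even without killing. In case (b), Lemma
\ref{lem-cross} gives $W(t_2,\cdot)\le2Np$ and
$W(t_2,\ell\zeta)/(Np)\to h(\zeta)$ for $\zeta>0$. Hence
$J(t_2)\sim Np\ell^{1/2}\int\psi h$ and $\eta(t_2)=O(LT^{-1/3})$. Both claims now
follow from \eqref{par}.
\qed

\smallskip
We can now pass through $[0,T]$ one interval at a time, each lemma supplying the
hypotheses of the next. On contact intervals, $\rho\mu=\kappa/T$ and
$\ell/\rho=(T/\kappa)^{1/3}$. Define $\Xi$ to be $J/\sqrt\rho$ on a contact
interval, $N/\bar\rho$ at the beginning of a gap, and $Np$ at its end. We follow
the quantity $\bar\rho\log\Xi$.
\begin{itemize}
\item By Lemma \ref{lem-first} or Lemma \ref{lem-start}, the first value of
$\Xi$ is $(1+o(1))q_T(1)$.
\item By \eqref{c1}, a contact interval adds
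$\int(k_*-\frac12-\frac12\log(\rho\mu))\dot\rho\,dt+o(1)$ to $\bar\rho\log\Xi$.
\item A gap $G$ multiplies $\Xi$ by $(4\pi|G|T)^{-1/2}$.
\item By Lemma \ref{lem-junction}, a point $s\in\partial\KK\cap(0,1)$ multiplies
$\Xi$ by $(1+o(1))q_T(s)$.
\end{itemize}
Summing, the final value of $\bar\rho\log\Xi$ equals
$m_T-X(T)-\bar\rho(T)\log q_T(0)+o(1)$. The product of $q_T(0)$ and the final
$\Xi$ is $a(T)$ if $\beta_0=1$, and $Np$ if $\beta_0<1$. Theorem \ref{thm3}
follows from \eqref{c3} in the first case and from \eqref{endgap} in the second.
\qed

\pf{Theorem \ref{thm4}}
(a) Let $A_\delta=A+\delta s^2/2$, with contact set $\KK_\delta$. The sets
$\KK_\delta$ decrease as $\delta$ increases. At a contact point at which
$A_\delta$ is tangent to its concave majorant, $A_\delta''\le0$. If equality
holds at an interior point, then $A'''=0$ there, so $-\delta$ is a critical value
of the $C^1$ function $A''$. These $\delta$ form a null set by Sard's theorem.
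Equality at $0$ or $1$ excludes two more values.

Suppose that $s\in(0,1)$ is isolated in $\KK_\delta$. The majorant is
differentiable at $s$, so it is affine on the union of the two adjacent gaps.
Hence some interval with rational ends around $s$ meets $\KK_\delta$ and misses
$\KK_{\delta'}$ for all $\delta'>\delta$. Each such interval determines at most
one $\delta$. Finally, if $0$ is isolated in $\KK_\delta$ and is a point of
tangency, then tangency at $0$ fails for all $\delta'>\delta$. This excludes at
most one value, and the same holds at $1$.

(b) Take a smooth $F:\reals\to[0,1]$ with $F=1$ on $(-\infty,0]$,
$F(1-s)=1-F(s)$, $F'<0$ on $(0,1/3)$ and $F'>0$ on $(1/3,2/3)$. Let
$s_0\in(0,1/3)$ solve $F(s_0)=1/2$. Define the smooth profile
$$\sigma^2(s)=1+\sum_{j\ge1}e^{-j^2}F(2^js-1).$$
Then $\bar\sigma^2$ is obtained by replacing $F$ with $1/2$ on $[s_0,1-s_0]$. So
there are infinitely many gaps, and each is flanked by intervals of $\KK$ on
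which $\sigma'<0$.

Let $(t_1,t_2)$ be one of them, in reversed time. Suppose that, for some
$n=O(\log T)$, $\|(W^{(n)}-1)_+\|_2=O(\sqrt T)$ at time $t_1-\tau$. Then
$\int W^{(n)}\EE=O(\sqrt T)$ at that time. Lemma \ref{lem-window}, whose proof
involves only the window, gives $W^{(n)}(t_1)\le C\sqrt T\EE+\negl$. The first
term has mass $O(T^{2/3})$. By the heat kernel bound,
$W^{(n)}(t_2)\le f+\negl$ with $\|f\|_2=O(T^{2/3-1/4})$. Hence
$\|(W^{(n')}-1)_+\|_2=O(\sqrt T)$ at time $t_2$, where
$n'=n-\frac1{12}\bar\rho\log T$.

By Lemma \ref{lem-upper}, this bound persists at later times, and it holds
initially with $n=0$. Apply the argument to any $j$ fixed gaps in turn, and then
use the supremum bound of that lemma at time $T$. We get
$$\liminf_{T\to\infty}\frac{\RR_\sigma(T)}{\log T}\ge
\frac j{12}\bar\rho(0)-\frac12\bar\rho(T).$$
As $j$ is arbitrary, the proof is complete.
\qed

\section{Discussion}

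Fang and Zeitouni expected decreasing profiles to be the worst case. Theorem
\ref{thm1} makes this quantitative. If $\sigma$ takes values in
$[\sigma_-,\sigma_+]$, H\"older's inequality gives
$$w_\sigma\le\frac\alpha{\sqrt2}
\Big(\frac23\big(\sigma_+^{3/2}-\sigma_-^{3/2}\big)\Big)^{2/3},$$
with equality when $\sigma^{3/2}$ decreases linearly from $\sigma_+^{3/2}$ to
$\sigma_-^{3/2}$. Strict monotonicity alone does not produce a slowdown of order
$T^{1/3}$, since a strictly decreasing singular profile has $w_\sigma=0$.

Two questions are not treated here. For degenerate analytic profiles, Theorems
\ref{thm1} and \ref{thm2} give the limit law and $\RR_\sigma(T)=O(\log T)$, but
not the coefficient of the logarithm. We have also not studied the extremal
process. One expects it to converge under the hypothesis and with the centering
of Theorem \ref{thm3}.

\end{document}
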